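\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Localization domains with holes]{The Inverse Problem for Localization Operators on Domains with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Abreu and D\"orfler, a Jordan domain is a disc as soon as its Gaussian time-frequency localization operator has a Hermite eigenfunction. Ramos showed that one hole destroys this rigidity. We prove that finitely many Hermite eigenfunctions restore it: if the boundary point nearest to the origin can be reached from outside by crossing $k$ arcs, then any $2k+1$ consecutive Hermite eigenfunctions force the set to be radial. No smoothness is assumed, and the set may be unbounded if it omits a quadrant. In particular, three consecutive Hermite eigenfunctions characterize discs and annuli among Jordan domains with any number of holes. If the domain contains the origin, two suffice, and this is optimal. Examples show that at least $k+1$ eigenfunctions are needed and that the quadrant cannot be narrowed. For arbitrary bounded sets, a family of Hermite eigenfunctions forces radial symmetry exactly when its indices satisfy the M\"untz condition.
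\end{abstract}

\maketitle

\section{Introduction}
\begin{center}
\emph{What I tell you three times is true.}\\
{\scriptsize (Lewis Carroll)}\\[.4cm]
\end{center}

A time-frequency filter keeps the part of a signal that lies in some region of the time-frequency plane. When the region is unknown, one may feed the filter with test pulses and record which of them come out undistorted. For a region with holes, one such test says little. We shall see that \emph{three} tests decide whether it is a disc or an annulus, however many holes it might have.

We first fix the notation. Let $\varphi(t)=2^{1/4}e^{-\pi t^2}$ and, for $z=(x,\xi)\in\R^2$, let $\pi(z)\varphi(t)=e^{2\pi i\xi t}\varphi(t-x)$. The short-time Fourier transform of $f\in L^2(\R)$ is $\mathcal V_\varphi f(z)=\langle f,\pi(z)\varphi\rangle$, and the \emph{localization operator} of a measurable set $\Omega\subset\R^2$ is given, in the weak sense, by
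\[
H_\Omega f=\int_\Omega \mathcal V_\varphi f(z)\,\pi(z)\varphi\;dA(z).
\]
Here $dA$ is area measure. We identify $\R^2$ with $\C$, write $D_r=\{|z|<r\}$, and call a set \emph{radial} if it differs by a null set from a union of circles centered at $0$.

Daubechies~\cite{Da} found that the Hermite functions $h_m$, $m\ge0$, are eigenfunctions of $H_\Omega$ when $\Omega$ is radial. Abreu and D\"orfler~\cite{AD} posed the inverse problem and proved that a Jordan domain with one Hermite eigenfunction is a disc centered at $0$. They also treated domains bounded by two curves, one of which is known to be a circle centered at $0$. Recently Ramos~\cite{Ra} gave two new proofs of their theorem. He also constructed an infinite-dimensional family of non-radial, doubly connected domains having $h_0$ as an eigenfunction. This raises the following question.

\begin{itemize}
\item If $\Omega$ may have holes, several components, or be unbounded, do finitely many Hermite eigenfunctions still force it to be radial?
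\end{itemize}

The answer depends on how many times the boundary has to be crossed on the way to the center. A \emph{cell} of $\Omega$ is a non-empty connected open set on which $\chi_\Omega$ is almost everywhere constant. Two cells are \emph{adjacent} if some injective continuous map $D_1\to\C$ sends the open upper half-disc into one of them and the open lower half-disc into the other. The image of $(-1,1)$ is then called a \emph{common arc}. We say that $\Omega$ has \emph{depth at most $k$} if there are cells $R_0,\dots,R_k$, each adjacent to the next, such that
\begin{enumerate}
\item[(i)] $R_0\cap\Omega$ is a null set and $R_0$ contains a quadrant, with any vertex and orientation;
\item[(ii)] $\overline{R_k}$ contains a point $z_0$ for which $\Omega\cap D_{|z_0|}$ is radial.
\end{enumerate}
In (ii) one may take $z_0=0$, or a point of $\partial\Omega$ nearest to the origin. Thus a Jordan domain has depth $0$. Away from these cells and from $D_{|z_0|}$ the set is only assumed to be measurable. Our main result is the following.

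\begin{theorem}\label{Th:main}
Let $\Omega\subset\R^2$ be a measurable set of depth at most $k$. If, for some $m\geq0$, the Hermite functions $h_m,h_{m+1},\dots,h_{m+2k}$ are eigenfunctions of $H_\Omega$, then $\Omega$ is radial.
\end{theorem}

The case $k=0$ contains the theorem of Abreu and D\"orfler for Jordan domains and extends it to unbounded ones. The case $k=1$ covers all domains bounded by finitely many disjoint Jordan curves, and there we can say more.

\begin{theorem}\label{Th:holes}
Let $\Omega=J\setminus K$ be connected, where $J$ is a bounded Jordan domain and $K$ is any compact subset of $J$.
\begin{enumerate}
\item[(a)] If three consecutive Hermite functions are eigenfunctions of $H_\Omega$, then, up to a null set, $\Omega$ is a disc or an annulus centered at $0$.
\item[(b)] Let $0\in\overline\Omega$. If two consecutive Hermite functions, or any three Hermite functions, are eigenfunctions of $H_\Omega$, then, up to a null set, $\Omega$ is a disc centered at $0$.
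\end{enumerate}
\end{theorem}

In Theorem~\ref{Th:ex} we test the hypotheses. At depth $k$, no $k$ Hermite functions suffice. So the number in Theorem~\ref{Th:main} is optimal within a factor of two, and the same example shows that the number two in Theorem~\ref{Th:holes}(b) is optimal. The quadrant cannot be replaced by any narrower sector, even for domains of finite area. Finally, with no bound on the depth, the eigenfunctions $h_m$, $m\in M$, force every bounded set to be radial if and only if $\sum_{m\in M}1/(m+1)=\infty$. We have not determined the exact number needed at depth $k\geq1$; see Remark~\ref{Rem:two}.

The last two examples are simply connected, which has a bearing on the earlier results. The theorem of~\cite{AD} is stated for all simply connected sets, and \cite[Theorem~2]{Ra} for all bounded simply connected domains equal to the interior of their closure. The domain of Theorem~\ref{Th:ex}(c) meets both descriptions, so both statements need a further assumption, such as depth $0$. The reason is that the closure of a simply connected domain can separate the plane.

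As in \cite{AD,Ra,Za}, we work with Cauchy transforms. The holomorphic functions attached to the cells are weighted versions of the Schwarz function of a quadrature domain~\cite{AS}, and the idea of evaluating at the nearest boundary point is Kuran's~\cite{Ku}. The new ingredient is that the vector formed by several Cauchy transforms is confined, after $k$ crossings, to sums of $k$ points of a fixed complex curve. We then show that the real part of such a sum never lies in the interior of the moment body of Markov's problem~\cite{KN}.

Section~\ref{Se:Cauchy} establishes these two facts. Section~\ref{Se:Gabor} applies them to Gabor localization and proves Theorems~\ref{Th:main} and~\ref{Th:holes}. The examples are constructed in Section~\ref{Se:Ex}.

\section{Orthogonality of monomials and Cauchy transforms}\label{Se:Cauchy}

Let $d\gamma=\pi^{-1}e^{-|z|^2}dA$. This section studies measurable sets $\Omega\subset\C$ on which $z^m$ is orthogonal to the other monomials:
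\begin{equation}\label{eq:orth}
\int_\Omega z^m\overline z^{\,n}\,d\gamma(z)=0\qquad\text{for all } n\ge0,\ n\ne m.
\end{equation}

\subsection{The Cauchy transform outside the domain}
Put
\[
w_m(s)=\frac{s^me^{-s}}{m!},\quad e_m(s)=\sum_{j=0}^m\frac{s^j}{j!},\quad
\Phi_m(s)=\int_0^sw_m=1-e^{-s}e_m(s),
\]
and
\[
C_m(z)=\frac1\pi\int_\Omega\frac{\zeta}{\zeta-z}\,w_m(|\zeta|^2)\,dA(\zeta).
\]
The function $C_m$ is continuous on $\C$, and in the sense of distributions
\[
\overline\partial C_m=-z\,w_m(|z|^2)\chi_\Omega=-\chi_\Omega\,\overline\partial\big[\Phi_m(|z|^2)\big].
\]
Given a finite set $M$ of indices, we write $\Phi=(\Phi_m)_{m\in M}$ and $C=(C_m)_{m\in M}$. If $R$ is a cell on which $\chi_\Omega=\nu_R\in\{0,1\}$, then
\begin{equation}\label{eq:G}
G_R(z)=C(z)+\nu_R\,\Phi(|z|^2)
\end{equation}
is a continuous map $\C\to\C^M$ which is holomorphic in $R$.

\begin{lemma}\label{Le:quadrant}
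If \eqref{eq:orth} holds and $R_0$ is a cell as in \textup{(i)}, then $C_m=0$ on $\overline{R_0}$.
\end{lemma}

\begin{proof}
By \eqref{eq:orth}, $\int_\Omega\zeta^jw_m(|\zeta|^2)\,dA=0$ for $j\geq1$. If $f$ is entire of exponential type, the Taylor series of $\zeta(f(\zeta)-f(z))/(\zeta-z)$ may be integrated term by term. Hence
\[
f(z)C_m(z)=\frac1\pi\int_\Omega\frac{\zeta f(\zeta)}{\zeta-z}\,w_m(|\zeta|^2)\,dA(\zeta).
\]
The choice $f(\zeta)=e^{2\overline z\zeta}$ gives
\[
|C_m(z)|\le e^{-|z|^2}\int_\C\frac{|\zeta|^{2m+1}}{|\zeta-z|}e^{-|\zeta-z|^2}dA(\zeta)
=O\big((1+|z|)^{2m+1}e^{-|z|^2}\big).
\]
Write the quadrant as $\{b+\omega\sqrt u:\re u>0\}$, with $|\omega|=1$. Then $C_m(b+\omega\sqrt u)$ is holomorphic and $O(e^{-|u|/2})$ in the right half-plane. Its logarithmic integral diverges, so it vanishes identically. Since $C_m$ is holomorphic in the connected set $R_0$, the lemma follows.
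\end{proof}

\subsection{Crossing the boundary}\label{Se:cross}
We use two classical theorems. By Rad\'o's theorem \cite[Theorem~12.14]{Ru}, a continuous function which is holomorphic off its zero set is holomorphic. Consequently, if a continuous function vanishes on a piece of a common arc and is holomorphic on one side of it, then it vanishes on that side near the piece; to see this, extend it by zero to the other side. By Remmert's theorem~\cite{Chi}, the image of a proper holomorphic map between complex manifolds is a closed analytic set.

\begin{lemma}\label{Le:cont}
Let $Q$ be a polynomial on $\C^M$ and $Z$ a closed analytic subset of $\{Q\ne0\}$. Suppose that $G_R$ maps an open piece of a common arc of $R$ and another cell into $Z$. Then $Q\circ G_R\not\equiv0$ in $R$ and $G_R(\overline R)\subset\overline Z$. In particular $G_R(z)\in Z$ whenever $z\in\overline R$ and $Q(G_R(z))\ne0$.
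\end{lemma}

\begin{proof}
Let $z_*$ be a point of the piece. Compose $G_R$ with holomorphic functions defining $Z$ near $G_R(z_*)$. The compositions vanish on the arc near $z_*$, so by Rad\'o's theorem $G_R$ maps a non-empty open subset of $R$ into $Z$. Thus the zeros of $Q\circ G_R$ in $R$ are isolated, and their complement $R'$ is connected and dense in $R$. The analytic subset $R'\cap G_R^{-1}(Z)$ of $R'$ has interior points, so it equals $R'$.
\end{proof}

In the rest of this section $m$ is fixed and $\eta(s)=s^{m+1}e^{-s}$. For $M=\{m,\dots,m+2k\}$ and $0\le j\le k$ we set
\[
Y_j=\Big\{\sum_{i=1}^j\varepsilon_i\Phi(s_i):\ s_i\in\C,\ \varepsilon_i=\pm1\Big\}\subset\C^M.
\]
Since $\Phi(0)=0$, we have $\{0\}=Y_0\subset Y_1\subset\dots\subset Y_k$.

\begin{proposition}\label{Pr:cross}
Let \eqref{eq:orth} hold for the indices $m,\dots,m+2k$. Let $R_0,\dots,R_k$ be cells, each adjacent to the next, with $R_0$ as in \textup{(i)}. Then $G_{R_k}(\overline{R_k})\subset\overline{Y_k}$.
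\end{proposition}

\begin{proof}
We first describe $Y_j$ by Prony's method. The linear forms
\[
\mu_l(x)=(m+l+1)!\,(x_{m+l}-x_{m+l+1}),\qquad 0\le l\le 2k-1,
\]
satisfy $\mu_l(\Phi(s))=\eta(s)s^l$. Let $Q_r=\det(\mu_{a+b})_{0\le a,b<r}$ for $1\le r\le k$, and $Q_0=1$. For $x=\sum_{i=1}^rn_i\Phi(s_i)$, the Vandermonde factorization of the Hankel matrix gives
\begin{equation}\label{eq:Hankel}
Q_r(x)=\prod_{i}n_i\eta(s_i)\prod_{i<i'}(s_i-s_{i'})^2,\qquad Q_{r'}(x)=0\quad(r<r'\le k).
\end{equation}
The points of $Y_j$ are exactly the sums of this form with distinct non-zero $s_i$ and non-zero integers $n_i$ such that $\sum|n_i|\le j$. By \eqref{eq:Hankel}, the number $r$ of terms is the largest index with $Q_r(x)\neq0$. We call it the rank of $x$, and denote by $Y_{j,r}$ the set of points of $Y_j$ of rank $r$.

We claim that $Y_{j,r}$ is a closed analytic subset of $\{Q_r\ne0\}$. Fix one of the finitely many choices of $(n_i)$ and consider the map $s\mapsto x=\sum n_i\Phi(s_i)$ on $\C^r$. By \eqref{eq:Hankel}, the preimage of $\{Q_r\ne0\}$ consists of the tuples of distinct non-zero numbers. The coefficients of $\prod_i(X-s_i)=X^r+\sum_{b<r}c_bX^b$ solve the system
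\[
\sum_{b<r}c_b\,\mu_{a+b}(x)=-\mu_{a+r}(x),\qquad 0\le a<r,
\]
whose determinant is $Q_r(x)$. So the $s_i$ stay bounded while $x$ stays in a compact subset of $\{Q_r\ne0\}$. The map is therefore proper over this set, and Remmert's theorem proves the claim.

We now show by induction on $j$ that, for some $r\le j$,
\[
Q_r\circ G_{R_j}\not\equiv0\ \text{ in }R_j\qquad\text{and}\qquad G_{R_j}(\overline{R_j})\subset\overline{Y_{j,r}}.
\]
For $j=0$ this is Lemma~\ref{Le:quadrant}. Assume it for some $j<k$. By Rad\'o's theorem, a common arc of $R_j$ and $R_{j+1}$ has an open piece $\Gamma$ on which $Q_r\circ G_{R_j}\ne0$. On $\Gamma$ we have $G_{R_j}\in Y_{j,r}$, and so, by \eqref{eq:G},
\[
G_{R_{j+1}}(z)=G_{R_j}(z)+(\nu_{R_{j+1}}-\nu_{R_j})\,\Phi(|z|^2)\in Y_{j+1}.
\]
Choose $z_*\in\Gamma$ at which the rank $r'$ of $G_{R_{j+1}}$ is largest. Since $Q_{r'}\circ G_{R_{j+1}}\ne0$ near $z_*$, the rank equals $r'$ on a piece of $\Gamma$ around $z_*$. Lemma~\ref{Le:cont}, with $Z=Y_{j+1,r'}$, completes the induction.
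\end{proof}

\subsection{An extremal problem for moments}\label{Se:moment}
Let $w(x)=x^me^{-x}$. We give the space $\mathcal P_n$ of real polynomials of degree at most $n$ the norm $\int_0^\infty|p|w\,dx$, and write $\|\cdot\|_n$ for the dual norm. Put
\[
L_s(p)=\int_0^sp\,w\quad(s\in\C),\qquad L_\infty(p)=\int_0^\infty p\,w\,dx.
\]
For a polynomial $f$ let $\mathcal Df=xf'+(m+1-x)f$. Then $(f\eta)'=(\mathcal Df)w$, so that
\begin{equation}\label{eq:exact}
L_s(\mathcal Df)=f(s)\eta(s),\qquad L_\infty(\mathcal Df)=0.
\end{equation}
The next proposition is the central step of the paper. Note that the points $s_i$ are arbitrary complex numbers.

\begin{proposition}\label{Pr:moment}
Let $k\ge0$, let $q$ be an odd integer and $\varepsilon_1,\dots,\varepsilon_k\in\{\pm1\}$. Then, for all $s_1,\dots,s_k\in\C$,
\begin{equation}\label{eq:norm}
\Big\|\,qL_\infty+2\re\sum_{i=1}^k\varepsilon_iL_{s_i}\Big\|_{2k}\ge1.
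\end{equation}
\end{proposition}

\begin{proof}
Since $\|L_\infty\|_n=1$ for every $n$, the case $k=0$ is clear. Let $k\geq 1$ and assume the proposition for all smaller values. Let $\kappa$ be the infimum of the left side of \eqref{eq:norm} over $\C^k$, and suppose that $\kappa<1$.

\emph{Step 1: the infimum is attained.} Take a minimizing sequence. After passing to a subsequence and relabeling, $s_1,\dots,s_j$ tend to infinity and the other points converge. Suppose that $j\ge1$, and put
\[
\beta_l=2\re\sum_{i=1}^j\varepsilon_i\,\eta(s_i)s_i^l,\qquad l\in\mathbb Z.
\]
By \eqref{eq:exact} with $f=x^l$, the numbers $\beta_0,\dots,\beta_{2k-1}$ stay bounded along the sequence. Write
\[
\prod_{i=1}^j(1-x/s_i)(1-x/\overline{s_i})=1+\sum_{r=1}^{2j}c_rx^r.
\]
Then $c_r\to0$, and $\beta_l=-\sum_rc_r\beta_{l+r}$ for every $l$. By descending induction,
\[
\beta_l\to0\qquad\text{for every integer } l\le2k-2j-1.
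\]
For $p\in\mathcal P_{2k-2j}$, the difference $L_s(p)-L_\infty(p)$ is $e^{-s}$ times a real polynomial in $s$ of degree at most $m+2k-2j$. It is thus a fixed real combination of the functions $\eta(s)s^l$ with $l\le 2k-2j-1$. Hence, on $\mathcal P_{2k-2j}$,
\[
2\re\sum_{i\le j}\varepsilon_iL_{s_i}\longrightarrow2\Big(\sum_{i\le j}\varepsilon_i\Big)L_\infty.
\]
So the restrictions of our functionals to $\mathcal P_{2k-2j}$ converge to a functional of the same form, with $k-j$ points and an odd coefficient of $L_\infty$. Its norm is at most $\kappa$, which contradicts the induction hypothesis. Therefore $j=0$.

\emph{Step 2: the form of a minimizer.} Let the infimum be attained at $(s_1,\dots,s_k)$ and let $v$ be the corresponding functional. We claim that there are a set $S\subset\C\setminus\{0\}$ of at most $2k$ points, containing all non-zero $s_i$ and $\overline{s_i}$, and a step function $g$ on $(0,\infty)$, with $|g|\le\kappa$ and with jumps only in $S$, such that
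\begin{equation}\label{eq:rep}
v(p)=\int_0^\infty g\,p\,w\,dx,\qquad p\in\mathcal P_{2k}.
\end{equation}
If $\kappa=0$, take $g=0$. Let $\kappa>0$, and let $T$ be the range of the real differential of $s\mapsto2\re\sum\varepsilon_iL_{s_i}$ at the minimizer. For $u\in T$, minimality gives $\|v+tu\|_{2k}\ge\kappa-O(t^2)$ as $t\to0$. By convexity, $\|v+u\|_{2k}\ge\kappa$. So the distance from $v$ to $T$ is $\kappa$, and there is $p_0\in\mathcal P_{2k}$ of norm one with $v(p_0)=\kappa$ which is annihilated by $T$. The last property says that $p_0(s_i)w(s_i)=0$ for all $i$. Let $S$ be the set of non-zero roots of $p_0$. By the Hahn--Banach theorem, \eqref{eq:rep} holds with some measurable $g$ such that $|g|\le\kappa$, and $v(p_0)=\kappa$ forces $g=\kappa\operatorname{sgn}p_0$ almost everywhere. This proves the claim.

\emph{Step 3: integrality.} Put $n(\zeta)=\sum_{i:\,s_i=\zeta}\varepsilon_i$. Let $[g](\zeta)$ be the jump of $g$ at $\zeta$, taken to be $0$ if $\zeta\notin(0,\infty)$. We apply \eqref{eq:rep} to $p=\mathcal Df$ and use \eqref{eq:exact}. This gives
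\[
\sum_{\zeta\in S}\big(n(\zeta)+n(\overline\zeta)+[g](\zeta)\big)\,\eta(\zeta)f(\zeta)=0
\]
for all real, and hence all complex, polynomials $f$ of degree at most $2k-1$. Such polynomials take arbitrary values on $S$, so
\[
n(\zeta)+n(\overline\zeta)=-[g](\zeta),\qquad\zeta\in S.
\]
If $\zeta$ is not real, the right side is zero. If $\zeta$ is real, the left side is an even integer and the right side has modulus at most $2\kappa<2$, so both vanish. As $L_0=0$, we obtain
\[
2\re\sum_i\varepsilon_iL_{s_i}=\sum_{\zeta\in S}\big(n(\zeta)+n(\overline\zeta)\big)L_\zeta=0.
\]
Thus $v=qL_\infty$ and $\kappa=|q|\ge1$, a contradiction.
\end{proof}

\section{The inverse problem for Gabor localization}\label{Se:Gabor}

In this section we translate the eigenvalue equation into condition \eqref{eq:orth} and prove the two rigidity theorems.

\subsection{Bargmann transform and Hermite functions}
The Bargmann transform maps the Hermite basis to the normalized monomials \cite[Section~3.4]{Gr}. Explicitly, for $z=x+i\xi$,
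\[
\mathcal V_\varphi h_n(x,-\xi)=e^{\pi ix\xi}e^{-\pi|z|^2/2}(\pi^n/n!)^{1/2}z^n.
\]
Therefore
\[
\langle H_\Omega h_m,h_n\rangle=\frac1{\sqrt{m!\,n!}}\int_{\Omega'}z^m\overline z^{\,n}\,d\gamma,\qquad\Omega'=\{\sqrt\pi\,\overline z:z\in\Omega\}.
\]
The geometric properties in our theorems are unchanged by reflection and dilation, so from now on we write $\Omega$ for $\Omega'$. With this convention, $h_m$ is an eigenfunction if and only if \eqref{eq:orth} holds, and its eigenvalue is $\lambda_m=C_m(0)$.

\subsection{Proof of Theorem~\ref{Th:main}}\label{Se:proof}
Let $R=R_k$ and $z_0$ be as in (ii). For $0<x<|z_0|^2$ put $\sigma(x)=\nu_R$, and for $x>|z_0|^2$ put
\begin{equation}\label{eq:sigma}
\sigma(x)=\frac1{2\pi}\int_0^{2\pi}\chi_\Omega(\zeta)\,\re\frac{\zeta}{\zeta-z_0}\,d\theta,\qquad\zeta=\sqrt x\,e^{i\theta}.
\end{equation}
The kernel in \eqref{eq:sigma} is positive and has mean one, so $0\le\sigma\le1$. On circles of radius less than $|z_0|$ the mean of $\zeta/(\zeta-z_0)$ is zero, so the radial set $\Omega\cap D_{|z_0|}$ does not contribute to $C(z_0)$. Polar coordinates now give
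\begin{equation}\label{eq:ReG}
\re G_R(z_0)=\Big(\int_0^\infty\sigma\,w_n\,dx\Big)_{n\in M}.
\end{equation}

By Proposition~\ref{Pr:cross}, $G_R(z_0)\in\overline{Y_k}$. Since $L_s(x^l)=(m+l)!\,\Phi_{m+l}(s)$, it follows from \eqref{eq:ReG} that
\[
p\longmapsto\int_0^\infty(2\sigma-1)\,p\,w\,dx,\qquad p\in\mathcal P_{2k},
\]
is a limit of functionals of the form \eqref{eq:norm} with $q=-1$. By Proposition~\ref{Pr:moment} its norm is at least one. Thus there is $p\ne0$ with $\int(2\sigma-1)pw\ge\int|p|w$. As $|2\sigma-1|\le1$, we conclude that $\sigma\in\{0,1\}$ almost everywhere. By \eqref{eq:sigma}, $\chi_\Omega$ is almost everywhere constant on almost every circle of radius greater than $|z_0|$. Hence $\Omega$ is radial. \qed

\subsection{Consequences of Theorem~\ref{Th:main}}\label{Se:cons}
We note that a radial domain which omits a quadrant is, up to a null set, a disc or an annulus centered at $0$. Indeed, the moduli of its points form an interval, and each of the corresponding circles meets the domain in a set of positive length.

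\begin{Cor}\label{Co:unb}
Let $\Omega\subset\C$ be a domain bounded by a Jordan curve on the Riemann sphere, and suppose that $\Omega$ omits a quadrant. If one Hermite function is an eigenfunction of $H_\Omega$, then $\Omega$ is, up to a null set, a disc centered at $0$.
\end{Cor}

\begin{proof}
The cell $R_0=\C\setminus\overline\Omega$ has all of $\partial\Omega$ in its closure, so $\Omega$ has depth $0$. An annulus is excluded because $R_0$ is connected.
\end{proof}

\begin{Cor}
Let $\Omega$ be a bounded open set whose boundary consists of finitely many disjoint Jordan curves, each surrounded by at most $k$ of the others. If $2k+1$ consecutive Hermite functions are eigenfunctions of $H_\Omega$, then $\Omega$ is radial and all Hermite functions are eigenfunctions.
\end{Cor}

\begin{proof}
The components of $\C\setminus\partial\Omega$ are cells. By the Schoenflies theorem, the two components on either side of a curve are adjacent. A boundary point nearest to the origin is reached by crossing the curves that surround its own curve, so the depth is at most $k$.
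\end{proof}

\subsection{Proof of Theorem~\ref{Th:holes}}
The cells $R_0=\C\setminus\overline J$ and $R_1=\Omega$ are adjacent, and $\partial\Omega\subset\overline{R_1}$. So $\Omega$ has depth at most one, and (a) follows from Theorem~\ref{Th:main} and the observation in Section~\ref{Se:cons}.

For (b), let $M$ be the given set of two or three indices, let $a<b$ be its two smallest elements, and write $G=G_{R_1}$. If $s\to\infty$ while $\Phi(s)$ stays bounded, then
\[
1-\Phi_a(s)=(1-\Phi_b(s))\,e_a(s)/e_b(s)\to0.
\]
So $\Phi$ is proper over $\{x_a\ne1\}$, and $Z=\Phi(\C)\cap\{x_a\ne1\}$ is a closed analytic subset of this set. By Lemma~\ref{Le:quadrant}, $G(z)=\Phi(|z|^2)\in Z$ on $\partial J$. Moreover $G(0)=(\lambda_n)_{n\in M}$ and $0<\lambda_n<1$. Since $0\in\overline\Omega$, Lemma~\ref{Le:cont} provides $s\in\C$ such that
\begin{equation}\label{eq:s}
\lambda_n=\Phi_n(s),\qquad n\in M.
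\end{equation}
We show that $s$ is real.

\emph{Case $M=\{a,a+1\}$.} Here $\eta(s)=s^{a+1}e^{-s}=(a+1)!(\lambda_a-\lambda_{a+1})$ is real. Suppose that $s$ is not. After conjugation, $s=re^{i\theta_1}$ with $0<\theta_1<\pi$ and $(a+1)\theta_1-r\sin\theta_1=j\pi$ for an integer $j$. The curve
\[
s(\theta)=\frac{(a+1)\theta-j\pi}{\sin\theta}\,e^{i\theta},\qquad\theta_0=\max\Big(0,\frac{j\pi}{a+1}\Big)<\theta\le\theta_1,
\]
ends at $s$, and $\eta$ is real and non-zero on it. As $\theta\to\theta_0$, the point $s(\theta)$ tends to $0$ if $j>0$ and to $a+1$ if $j=0$. If $j<0$, its real part tends to $+\infty$ and its imaginary part stays bounded. In each case $\im\Phi_a(s(\theta))\to0$. On the other hand $a!\,d\Phi_a=\eta\,ds/s$, so
\[
a!\,\frac d{d\theta}\im\Phi_a(s(\theta))=\eta(s(\theta)),
\]
which has constant sign. Hence $\im\Phi_a(s)\ne0$, contrary to \eqref{eq:s}.

\emph{Case $M=\{a,b,c\}$.} If $s$ is algebraic, then so is $e^{s-\overline s}=e_a(s)/e_a(\overline s)$, and the Hermite--Lindemann theorem gives $s=\overline s$. Let $s$ be transcendental. The rational functions $f=e_a/e_c$ and $g=e_b/e_c$ are real at $s$ by \eqref{eq:s}. It suffices to show that $\Q(f,g)=\Q(x)$, for then $s\in\Q(f(s),g(s))\subset\R$.

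Schur~\cite{Sc} proved that $e_n$ is irreducible over $\Q$ for $n\geq1$, so the polynomials $e_n$ are pairwise coprime. By L\"uroth's theorem, $\Q(f,g)=\Q(P)$ for some $P\in\Q(x)$, and we may assume $P(\infty)=\infty$. Both $f$ and $g$ are rational functions of $P$ and vanish at $\infty$, so they vanish at every pole of $P$. They have no finite common zero, so $P$ is a polynomial. Write $g=u(P)/v(P)$ with coprime polynomials $u,v$. Then $e_b$ and $e_c$ are constant multiples of $u(P)$ and $v(P)$. Thus $P'$ divides $e_b'=e_{b-1}$ and $e_c'=e_{c-1}$, and $P$ has degree one, as required.

So $s$ is real in both cases, and $s\ne0$ because $\lambda_a>0$. Let $\sigma(x)$ be the mean of $\chi_\Omega$ on the circle of radius $\sqrt x$. Put $\tau=\chi_{(0,s)}$ if $s>0$, and $\tau(x)=e^{2x}\chi_{(0,|s|)}(x)$ if $s<0$. Then $\int\sigma w_n=\lambda_n=|\Phi_n(s)|=\int\tau w_n$ for $n=a,b$, whence
\[
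\int_0^\infty(\sigma-\tau)\,\big(x^{b-a}-|s|^{b-a}\big)\,x^ae^{-x}\,dx=0.
\]
The integrand is non-negative, so $\sigma=\tau$ almost everywhere. Since $\sigma\le1$, we have $s>0$, and $\Omega=D_{\sqrt s}$ up to a null set. \qed

\begin{remark}\label{Rem:two}
By Theorems~\ref{Th:main} and~\ref{Th:ex}, the number of consecutive Hermite functions needed at depth $k$ lies between $k+1$ and $2k+1$. We do not know its value for $k\ge1$, nor whether the indices in Theorem~\ref{Th:main} have to be consecutive. We \emph{conjecture} that two consecutive functions suffice in Theorem~\ref{Th:holes}(a).

This is true for $h_0,h_1$ if, in the normalization of this section, $\Omega\subset D_{\sqrt t}$ and $\lambda_0<2e^{-t}$, which covers thin shells. Indeed, $\re\frac\zeta{\zeta-z}\le\frac12$ for $|\zeta|<|z|$, so the first component of $G$ has real part at most $\lambda_0/2+\Phi_0(t)<1$ on $\overline\Omega$. By Lemma~\ref{Le:cont}, $G=\Phi(s(z))$ on $\overline\Omega$, where $s=(G_0-G_1)/(1-G_0)$ is continuous, real on $\partial J$, and satisfies $\re e^{-s}>0$. Hence $|\im s|<\pi/2$. At a nearest boundary point $z_0$ write $s=\alpha+i\beta$ and $u=\alpha-\log\cos\beta$. Since $\beta\tan\beta\ge-\log\cos\beta$, formula \eqref{eq:ReG} gives
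\[
\int_0^\infty(1-\sigma)e^{-x}dx=e^{-u},\qquad\int_0^\infty(1-\sigma)xe^{-x}dx\ge(1+u)e^{-u}.
\]
So $\int(\chi_{(0,u)}-\sigma)(x-u)e^{-x}dx\ge0$. The integrand is non-positive, so $\sigma=\chi_{(0,u)}$ and $\Omega$ is radial.
\end{remark}

\section{Non-radial localization domains}\label{Se:Ex}

Non-radial \emph{symbols} with one Hermite eigenfunction were found by Gr\"ochenig (see~\cite{AD}), and non-radial \emph{domains} with eigenfunction $h_0$ by Ramos~\cite{Ra}. The following sets have a prescribed family of Hermite eigenfunctions.

\begin{theorem}\label{Th:ex}
Let $\emptyset\neq M\subset\N_0$. In each of the following cases there is a non-radial open set $\Omega$, with the stated properties, such that every $h_m$, $m\in M$, is an eigenfunction of $H_\Omega$.
\begin{enumerate}
\item[(a)] If $M$ has $k$ elements, $\Omega$ is bounded, has depth at most $k$, and its boundary consists of finitely many disjoint analytic Jordan curves. For $k=1$ it is connected and contains $0$.
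\item[(b)] If $M$ is finite and $0<\alpha<\pi/4$, $\Omega$ has finite area, is bounded by a Jordan curve on the Riemann sphere, and omits a sector of opening $2\alpha$.
\item[(c)] If $\sum_{m\in M}1/(m+1)<\infty$, $\Omega$ is a bounded simply connected domain equal to the interior of its closure.
\end{enumerate}
If the series in \textup{(c)} diverges, every bounded measurable set with these eigenfunctions is radial.
\end{theorem}

The last assertion is a standard use of M\"untz's theorem, familiar from the theory of Toeplitz operators~\cite{Le}. For $j\ge1$ let $c_j(r)$ be the $j$-th Fourier coefficient of $\chi_\Omega(re^{i\theta})$. It is bounded and compactly supported, and \eqref{eq:orth} gives $\int c_j(r)r^{2m+j+1}e^{-r^2}dr=0$ for $m\in M$. Hence $c_j=0$.

\subsection{Perturbations of concentric circles}
We prove (a). The use of conformal maps and the inverse function theorem follows the method of Cherednichenko~\cite{Che}, applied to a single curve in~\cite{Ra}.

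Fix an integer $N>\max M+1$ and radii $r_1>\dots>r_k>4$. Let $\mathcal W$ be the Banach algebra of series $\sum_{n\in N\mathbb Z}c_nz^n$ with real coefficients and norm $\sum2^{|n|}|c_n|$. Let $\mathcal W_+$ and $\mathcal W_-$ consist of the series with only positive, respectively negative, powers, and let $P_-$ be the projection onto $\mathcal W_-$.

For small $f_j\in\mathcal W_+$, the map $\phi_j(z)=r_jz(1+f_j(z))$ is univalent near $\overline{D_1}$. It takes the unit circle to an analytic curve $\Gamma_j$ close to $\partial D_{r_j}$. On the unit circle $|\phi_j|^2$ equals $t_j=r_j^2(1+f_j(z))(1+f_j(1/z))$. For $z$ inside $\Gamma_j$ put
\[
v_j(z)=\frac1{2\pi i}\oint_{\Gamma_j}\frac{|\zeta|^2\,d\zeta}{\zeta-z}
=\sum_{n\ge0}\frac{z^n}{2\pi i}\oint_{|\zeta|=1}\frac{t_j\,\phi_j'}{\phi_j^{n+1}}\,d\zeta,
\]
the series being valid on $D_3$. Consider, near the origin of $\mathcal W_+^k\times\mathcal W_-^k$, the map
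\[
(f,u)\longmapsto\Big(\big(P_-(t_j-u_j\circ\phi_j)\big)_{j\le k},\ \Big(P_-\sum_j(-1)^{j-1}\Phi_m(u_j+v_j)\Big)_{m\in M}\Big),
\]
with values in $\mathcal W_-^{2k}$. It vanishes at $0$. It is analytic, because $\|\phi_j^{-N}\|<1$, $|\phi_j|>3$ on the unit circle, and $\Phi_m$ is entire. Since $v_j$ has no negative powers and equals $r_j^2$ when $f_j=0$, the derivative at $0$ is
\[
(f,u)\longmapsto\Big(\big(r_j^2f_j(1/z)-u_j(r_jz)\big)_{j},\ \Big(\sum_j(-1)^{j-1}w_m(r_j^2)\,u_j\Big)_{m}\Big).
\]
This is invertible, since the generalized Vandermonde matrix $(r_j^{2m})$ is non-singular. So every small value $(0,(b_m)_{m\in M})$ is attained at a small $(f,u)$.

For such $(f,u)$, the first $k$ equations say that $|\zeta|^2-u_j(\zeta)$ extends holomorphically from $\Gamma_j$ to its interior. The extension is $v_j$, by Cauchy's formula. Thus $u_j+v_j$ is holomorphic between $\partial D_{1/2}$ and $\Gamma_j$, and equals $|\zeta|^2$ on $\Gamma_j$. Let $\chi_0=\sum_j(-1)^{j-1}\chi_{\operatorname{int}\Gamma_j}$. For $n\ge1$, Green's formula gives
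\[
\frac1\pi\int\chi_0\,\zeta^nw_m(|\zeta|^2)\,dA=\sum_j\frac{(-1)^{j-1}}{2\pi i}\oint_{\Gamma_j}\zeta^{n-1}\Phi_m(u_j+v_j)\,d\zeta.
\]
Moving the contours to the unit circle, we see that this is the coefficient of $z^{-n}$ in $b_m$.

Let $E$ be the union of the $N$ discs of small radius $\delta$ centered at the points $\frac14e^{2\pi il/N}$, and choose
\[
b_m=\frac{(-1)^{k-1}}\pi\sum_{n\ge1}z^{-n}\int_E\zeta^nw_m(|\zeta|^2)\,dA.
\]
This is an element of $\mathcal W_-$ of norm $O(\delta^2)$. The function $\chi_0+(-1)^k\chi_E$ is almost everywhere the indicator of a non-radial open set $\Omega$, bounded by the $\Gamma_j$ and $\partial E$. It satisfies \eqref{eq:orth} for $n>m$ by construction. It does so for $n<m$ because it is invariant under rotation by $2\pi/N$ and $0<m-n<N$. The origin is reached by crossing $\Gamma_1,\dots,\Gamma_k$, so the depth is at most $k$. For $k=1$, $\Omega$ is the interior of $\Gamma_1$ with $\overline E$ removed. This proves (a).

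\subsection{From symbols to simply connected domains}
The examples in (b) and (c) are obtained by replacing a symbol with an indicator function, one annulus at a time, and moving the error outwards.

\begin{lemma}\label{Le:chain}
Let $\rho\in\{1,\infty\}$, and let $W\subset D_\rho$ be an open set such that $W\cap\{r<|z|<r'\}$ is non-empty and connected whenever $0\le r<r'<\rho$. Let $\sigma:\C\to[0,\frac12]$ be integrable and vanish outside $W$. Let $\mathcal U$ be a vector space of real polynomials on $\R^2$ such that, for each $r<\rho$,
\begin{equation}\label{eq:star}
\sup_{D_r}\,(|u|+|\nabla u|)\le K_r\int_{|z|>r}|u|\,\sigma\,d\gamma,\qquad u\in\mathcal U.
\end{equation}
Then there is a simply connected domain $\Omega\subset W$ of finite area with
\[
\int_\Omega u\,d\gamma=\int u\,\sigma\,d\gamma,\qquad u\in\mathcal U.
\]
It is one of the two sides of a simple polygonal line in $D_\rho$, which is locally finite and on which $|z|\to\rho$ at both ends.
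\end{lemma}

\begin{proof}
Fix $0=r_0<r_1<\cdots$ tending to $\rho$. We construct increasing Jordan polygons $\Omega_n$ with closures in $W\cap D_{r_n}$, and functions $\sigma_n$ vanishing on $D_{r_n}$, such that $|\sigma_n-\sigma|\le(1-2^{-n})\sigma$ for $|z|>r_n$ and
\begin{equation}\label{eq:ind}
\int(\chi_{\Omega_n}+\sigma_n-\sigma)\,u\,d\gamma=0,\qquad u\in\mathcal U.
\end{equation}
Start with $\Omega_0=\emptyset$ and $\sigma_0=\sigma$.

Given $\Omega_n$ and $\sigma_n$, put $W_n=W\cap\{r_n<|z|<r_{n+1}\}$ and $\tau=\sigma_n\chi_{W_n}$. Since $0\le\tau\le1$, it is a weak-$*$ limit in $L^\infty$ of indicators of non-empty finite unions of disjoint closed squares in $W_n$. As $W_n$ is connected, the squares of such a union can be joined in $W_n$, by corridors of arbitrarily small area, into one Jordan polygon. If $n\geq1$, attach this polygon to $\Omega_n$ by one more thin corridor, which leaves $\Omega_n$ next to a vertex $p$ of largest modulus and stays in $W\cap\{r_{n-1}<|z|<r_{n+1}\}$. This is possible because $|p|>r_{n-1}$ and the connected set $W\cap\{|p|<|z|<r_{n+1}\}$ misses $\overline{\Omega_n}$. The result is a Jordan polygon $\Omega_{n+1}$, and the indicator of $P_n=\Omega_{n+1}\setminus\Omega_n$ is as close to $\tau$ as we wish in the weak-$*$ sense.

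By \eqref{eq:star} and the Arzel\`a--Ascoli theorem, the functions $u\in\mathcal U$ with $\int_{|z|>r_{n+1}}|u|\sigma\,d\gamma\le1$ form a precompact subset of $C(\overline{D_{r_{n+1}}})$. We can therefore arrange that $P_n$ has area at most $\int\tau\,dA+2^{-n}$ and that
\[
\Big|\int(\tau-\chi_{P_n})\,u\,d\gamma\Big|\le2^{-n-1}\int_{|z|>r_{n+1}}|u|\,\sigma\,d\gamma,\qquad u\in\mathcal U.
\]
By the Hahn--Banach theorem, the integral on the left equals $\int_{|z|>r_{n+1}}gu\sigma\,d\gamma$ for a function $g$ with $|g|\le2^{-n-1}$. Then $\sigma_{n+1}=(\sigma_n+g\sigma)\chi_{\{|z|>r_{n+1}\}}$ has the required properties.

The increasing union $\Omega=\bigcup\Omega_n$ is simply connected and has finite area. The moment identity follows from \eqref{eq:ind} by dominated convergence. Finally, $\Omega$ is a chain of polygons $P_n$ which leave every compact subset of $D_\rho$. Each is glued to the preceding one along a segment, and its closure misses the closures of the earlier ones. This gives the description of the boundary.
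\end{proof}

Such a domain is not radial, since near a side it coincides with a half-plane. It equals the interior of its closure, and if $\rho=\infty$ its boundary on the sphere is a Jordan curve. Let $\mathcal U$ be the real span of the real and imaginary parts of $z^m\overline z^{\,n}$, with $m\in M$ and $n\ne m$. To prove (b) and (c), it remains to find in each case a suitable $W$ and a symbol $\sigma$ which annihilates $\mathcal U$ and satisfies \eqref{eq:star}.

\subsection{Unbounded domains}
We prove (b). Fix $N>\max M$, so that $\Delta^Nu=0$ for $u\in\mathcal U$. Write $z=re^{i\theta}$ with $|\theta|\le\pi$. Let $\psi(\theta)$ be a smooth periodic function which vanishes for $|\theta|\le\alpha$, is positive elsewhere, and equals $e^{-1/(|\theta|-\alpha)}$ when $|\theta|-\alpha$ is small and positive. For $V=\psi(\theta)e^{-2r^2}$ we have
\[
\Delta^NV=e^{-2r^2}\sum_{i=0}^Nb_i(r)\,\psi^{(2i)}(\theta),\qquad b_i(r)\sim\binom Ni(4r)^{2N-2i}r^{-2i}\quad(r\to\infty).
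\]
For large $r$, all terms are non-negative when $\theta$ is near $\pm\alpha$, and the term $i=0$ dominates on the rest of the support of $\psi$. So there is $r_*$ such that $\Delta^NV\ge\psi e^{-2r^2}$ for $r\ge r_*$. Modify $V$ near the origin, inside $D_{r_*}$, so that it becomes a Schwartz function, and put
\[
\sigma=\delta\,e^{|z|^2}\big(\Delta^NV+K\chi_{D_{r_*}}\big).
\]
If $K$ is large and then $\delta>0$ is small, $0\le\sigma\le\frac12$. This symbol is integrable. It annihilates $\mathcal U$, by integration by parts for the first term and by radial symmetry for the second. It vanishes on $\{r\ge r_*,\ |\theta|\le\alpha\}$, a set containing a sector of opening $2\alpha$. We let $W$ be the complement of this set.

To check \eqref{eq:star} we use a fundamental solution of Carleman type. Choose $\alpha<\alpha_1<\alpha_2<\alpha_3<\pi/4$. Let $\ell$ be the primitive of $e^{-cz^2}/z$ which tends to $0$ along the positive real axis. Then $\re\ell-\log|z|$ extends to a harmonic function on $\C$, so a constant multiple $F$ of $|z|^{2N-2}\re\ell(z)$ is a fundamental solution of $\Delta^N$. If $c$ is large, $F$ and all its derivatives are $O(e^{-4|z|^2})$ as $z\to\infty$ with $|\theta|\le\alpha_3$.

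It is enough to verify \eqref{eq:star} for radii $t\ge r_*$. Take a smooth $\omega$ with bounded derivatives, equal to $1$ on $D_{t+1}\cup\{|\theta|\le\alpha_1\}$ and to $0$ outside $D_{t+2}\cup\{|\theta|\le\alpha_2\}$. For $\zeta\in D_t$,
\[
\Delta^N\big(\omega\,F(\cdot-\zeta)\big)=\delta_\zeta+g_\zeta,
\]
where $g_\zeta$ is supported in $\{|z|\ge t+1,\ |\theta|\ge\alpha_1\}$ and $|g_\zeta|+|\nabla_\zeta g_\zeta|=O(e^{-2|z|^2})$, uniformly in $\zeta$. On this set $\sigma e^{-|z|^2}$ is at least a positive multiple of $e^{-2|z|^2}$. Since $\Delta^Nu=0$, we have $u(\zeta)=-\int u\,g_\zeta\,dA$, and \eqref{eq:star} follows. Lemma~\ref{Le:chain}, with $\rho=\infty$, proves (b).

\subsection{Sparse families of Hermite functions}
For (c), take $W=D_1$ and $\sigma=\frac12\chi_{D_1}$, which annihilates $\mathcal U$. We need the following estimate, which goes back to Clarkson and Erd\H os~\cite{CE}; see Luxemburg and Korevaar~\cite{LK} for $L^p$ norms on intervals away from $0$. If $\Lambda\subset\N_0$ satisfies $\sum_{\lambda\in\Lambda}1/(\lambda+1)<\infty$, and $0<r<q<1$, then there is a least constant $K(\Lambda)<\infty$, depending also on $r$ and $q$, such that all finite sums satisfy
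\begin{equation}\label{eq:Muntz}
|c_\lambda|\le K(\Lambda)\,q^{-\lambda}\int_r^1\Big|\sum_{\nu\in\Lambda}c_\nu x^\nu\Big|\,dx,\qquad\lambda\in\Lambda.
\end{equation}

Let $u=\sum c_{ab}z^a\overline z^{\,b}\in\mathcal U$. In each term $a\in M$ or $b\in M$. The $j$-th Fourier coefficient of $u(xe^{i\theta})$ is $\sum_{a-b=j}c_{ab}x^{a+b}$, and its exponents lie in
\[
\Lambda_j=\{2m\pm j:m\in M\}\cap[\,|j|,\infty).
\]
An element $2m\pm j$ of $\Lambda_j$ is at least $\max(m,|j|)$. Hence
\[
\sum_{\lambda\in\Lambda_j}\frac1{\lambda+1}\le\sum_{m\in M}\frac2{1+\max(m,|j|)}\longrightarrow0\qquad(|j|\to\infty).
\]
It follows that $\sup_jK(\Lambda_j)<\infty$. Otherwise $K(\Lambda_j)\to\infty$ along a subsequence so sparse that the union $\Lambda$ of its sets $\Lambda_j$ has a convergent sum of reciprocals, and this contradicts $K(\Lambda_j)\le K(\Lambda)$. Now \eqref{eq:Muntz} gives
\[
|c_{ab}|\le K'q^{-a-b}\int_{r<|z|<1}|u|\,d\gamma,
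\]
with $K'$ independent of $a$, $b$ and $u$. Since $r<q$, summation over $a$ and $b$ yields \eqref{eq:star}. Lemma~\ref{Le:chain}, with $\rho=1$, proves (c) and completes the proof of Theorem~\ref{Th:ex}. \qed

\end{document}
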